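\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Point interactions and finite propagation speed]
{A short proof that point interactions have finite propagation speed
exactly when they are local}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kurasov and Posilicano proved that the wave equation in $\R^3$ with
finitely many point interactions has finite propagation speed if and only
if its boundary conditions are local. Their proof represents the solution
through a system of delay differential equations. We give a one-page proof
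that does not solve the equation. It uses uniqueness, the domain of
dependence of the free wave equation, and the polynomial wave $|x|^2+3t^2$.
The same proof works in $\R^2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Setting}
We recall the standard definition of the operators \cite{AGHH,AK,KP}.
Let $m\in\{2,3\}$ and let $Y=\{y_1,\dots,y_n\}\subset\R^m$. Put
$G(x)=1/(4\pi|x|)$ if $m=3$, and $G(x)=-\frac1{2\pi}\log|x|$ if $m=2$.
Let $\cD$ be the space of $u\in L^2(\R^m)$ whose distributional Laplacian on
$\R^m\setminus Y$, denoted $\Delta_Yu$, is square integrable. (In \cite{KP},
$\Delta_Y$ is called $\Delta_0^*$.) Every $u\in\cD$ has \emph{boundary
values} $r(u),s(u)\in\C^n$, which satisfy
\begin{align}
u(x)&=s_j(u)\,G(x-y_j)+r_j(u)+o(1)\qquad(x\to y_j),\label{bv}\\
\Delta u&=\Delta_Yu-\textstyle\sum_j s_j(u)\,\delta_{y_j}
\qquad\text{on }\R^m.\label{delta}
\end{align}
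Indeed, $\Delta u-\Delta_Yu$ lies in $W^{-2,2}$ and is supported in $Y$, so
it is a combination of the $\delta_{y_j}$. This defines $s(u)$. Near $y_j$
the function $u-s_j(u)G(\cdot-y_j)$ then has square integrable Laplacian, so
it is locally in $W^{2,2}$ and hence continuous.

Let $A,B$ be $n\times n$ matrices with $AB^*=BA^*$ and $\rank(A,B)=n$. The
space
\[
\cL=\{(r,s)\in\C^n\times\C^n: Ar=Bs\}
\]
has dimension $n$. The operator $H=-\Delta^{A,B}$ is $-\Delta_Y$ on the
domain
\[
D(H)=\{u\in\cD:(r(u),s(u))\in\cL\}.
\]
It is self-adjoint. It is bounded below because it extends a nonnegative
operator with finite deficiency indices \cite[\S X.3]{RS}. The boundary
conditions are \emph{local} if $A$ and $B$ can be chosen diagonal, that is,
if $\cL$ is given by equations
\begin{equation}\label{local}
a_jr_j=b_js_j\qquad(j=1,\dots,n).
\end{equation}
Any pair of $n\times n$ matrices defining $\cL$ has the form $(CA,CB)$ with
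$C$ invertible, so it satisfies the symmetry and rank conditions
automatically.

A \emph{solution} on an interval $I$ is a function $\phi\in C^2(I;L^2)$ with
$\phi(t)\in D(H)$ and $\ddot\phi(t)=-H\phi(t)$ for all $t\in I$. Unless
stated otherwise, $I=\R$. For a closed set $F$ and $t\ge0$ we write
$F_t=\{x:\dist(x,F)\le t\}$, with $\emptyset_t=\emptyset$.

\begin{theorem}
The following are equivalent, where
$K=\supp\phi(0)\cup\supp\dot\phi(0)$.
\begin{enumerate}
\item[(a)] The boundary conditions are local.
\item[(b)] Every solution satisfies $\supp\phi(t)\subset K_{|t|}$ for all
$t\in\R$.
\item[(c)] There is $v\in(0,\infty)$ such that every solution satisfies
\[
\diam\supp\phi(t)\le 2v|t|+\diam K\qquad\text{for all }t\in\R.
\]
\end{enumerate}
\end{theorem}

\subsection*{Previous work}
For $m=3$, the equivalence of (a) and (c), with $v=1$ in the local case, is
the main theorem of Kurasov and Posilicano \cite{KP}. Theirs is the only
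proof I know of. They write every solution as a free wave plus $n$ retarded
spherical waves. They derive a system of delay differential equations for
the amplitudes, prove uniqueness for that system using regular matrix
pencils, and then read both implications from the system.

In other settings, finite speed has been obtained from Davies--Gaffney
estimates and the Phragm\'en--Lindel\"of theorem \cite{CS}, from commutator
bounds for first order systems \cite{MM}, and, on metric graphs, from a
local energy with vertex terms \cite{KPS}. None of these results is used
here.

\subsection*{What is new}
The contribution is the proof, which has one idea for each direction.
\begin{itemize}
\item If the conditions are local, a wave emerging from a point of $Y$ that
has not yet been reached can be cut out. It is then a solution with zero
Cauchy data, so it vanishes.
\item If the speed is finite, the wave that starts from $|x-y_j|^2$, cut off
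near $y_j$, produces a nonzero vector of $\cL$ involving only $y_j$. These
$n$ vectors span $\cL$.
\end{itemize}
No representation formula, delay equation, matrix pencil or quadratic form is
needed. As a result the proof also covers $m=2$, where the representation by
retarded spherical waves is not available. Localizing a solution and
invoking uniqueness is a familiar device for hyperbolic equations, and I
claim no novelty for the device itself.

\section{Two textbook facts}

Neither fact involves point interactions. The proofs are included for
completeness; for the second, see \cite[\S2.4.3]{E}.

\begin{lemma}[Uniqueness]\label{uniq}
For any self-adjoint $H$, a solution $\psi$ on $[0,T]$ with
$\psi(0)=\dot\psi(0)=0$ is zero.
\end{lemma}

\begin{proof}
Let $E_N$ be the spectral projection of $H$ for $[-N,N]$. Then $E_N\psi$
solves a linear ordinary differential equation with bounded coefficient
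$HE_N$ and zero data. So $E_N\psi=0$ for every $N$.
\end{proof}

\begin{lemma}[Free domain of dependence]\label{cone}
Let $F\subset\R^m$ be closed and let $u\in C^2([0,T];L^2_{\rm loc}(\R^m))$.
Suppose that, as distributions on $\R^m\setminus F$, we have
$u(0)=\dot u(0)=0$ and $\ddot u(t)=\Delta u(t)$ for all $t$. Then
$\supp u(t)\subset F_t$ for $0\le t\le T$.
\end{lemma}

\begin{proof}
Convolve $u$ in space with a mollifier supported in $\{|x|\le\eps\}$. The
result $w$ is $C^2$ in $(t,x)$ and satisfies the hypotheses classically off
$F_\eps$. Fix $x\notin F_{t+\eps}$. For $0\le\tau<t$, the energy
$e(\tau)=\int_{B(x,t-\tau)}(|\dot w(\tau)|^2+|\nabla w(\tau)|^2)$ satisfies
$e(0)=0$ and
\[
e'(\tau)=\int_{\partial B(x,t-\tau)}
\bigl(2\operatorname{Re}(\overline{\dot w}\,\partial_\nu w)
-|\dot w|^2-|\nabla w|^2\bigr)\le0 .
\]
Hence $\dot w(\tau,x)=0$ for $0\le\tau<t$, and so $w(t,x)=0$. Now let
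$\eps\to0$.
\end{proof}

\section{Proof of the theorem}

\subsection*{(a) implies (b)}
By time reversal it is enough to treat $t\ge0$.

\emph{Short times.} Let $K$ be any closed set that supports the Cauchy data
of a solution $\phi$, and put $Z=Y\setminus K$. Since $Z$ is finite, there
is $\delta>0$ with $K_\delta\cap Z_\delta=\emptyset$. Off $Y$, the function
$\phi$ solves the free wave equation. So Lemma~\ref{cone}, with $F=K\cup Z$,
gives
\begin{equation}\label{split}
\supp\phi(t)\subset K_t\cup Z_t .
\end{equation}
For $0\le t\le\delta$ put $\psi(t)=\mathbf 1_{Z_\delta}\,\phi(t)$. Then
$\psi\in C^2([0,\delta];L^2)$, and by \eqref{split}
\[
\psi(t)=\phi(t)\ \text{ on }\R^m\setminus K_\delta,\qquad
\psi(t)=0\ \text{ on }\R^m\setminus Z_\delta .
\]
These two open sets cover $\R^m$. Therefore $\Delta\psi(t)=\ddot\psi(t)$ off
$Y$, and in particular $\psi(t)\in\cD$. At each $y_j$ the pair $(r_j,s_j)$
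of $\psi(t)$ is either that of $\phi(t)$ or $(0,0)$, and in both cases it
satisfies \eqref{local}. Thus $\psi$ is a solution on $[0,\delta]$. Its
Cauchy data vanish because $Z_\delta\cap K=\emptyset$, so $\psi=0$ by
Lemma~\ref{uniq}. With \eqref{split}, this gives
$\supp\phi(t)\subset K_t$ for $0\le t\le\delta$.

\emph{All times.} Let $T>0$ be the supremum of those $\tau$ for which
$\supp\phi(t)\subset K_t$ on $[0,\tau]$. Suppose that $T<\infty$. For
$0\le t<T$ the function $\phi(t)$ vanishes off $K_T$, and hence so do
$\phi(T)$ and $\dot\phi(T)$. The short-time result, applied to
$\phi(T+\cdot)$ and $K_T$, gives
$\supp\phi(T+t)\subset(K_T)_t\subset K_{T+t}$ for all small $t\ge0$. This
contradicts the definition of $T$.

\subsection*{(b) implies (c)}
Since $\diam K_{|t|}\le2|t|+\diam K$, we may take $v=1$.

\subsection*{(c) implies (a)}
Fix $j$ and put the origin at $y_j$. Choose $\eps>0$ with $|y_k|>4\eps$ for
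all $k\ne j$. Take a smooth function $f$, supported in $\{|x|\le\eps\}$,
with $f(x)=|x|^2$ for $|x|\le\eps/2$. All boundary values of $f$ vanish, so
$f\in D(H)$. Since $H$ is bounded below, the spectral theorem shows that
\[
\phi(t)=\cos(t\sqrt H)f
\]
is a solution with Cauchy data $(f,0)$. Choose $\tau\in(0,\eps/2)$ so small
that $2v\tau\le\eps$ and $\langle\phi(t),f\rangle\neq0$ for $0\le t\le\tau$.
For these $t$ the support of $\phi(t)$ meets $\{|x|\le\eps\}$, and by (c) it
has diameter at most $3\eps$. So it lies in $\{|x|\le4\eps\}$, and
\emph{the boundary values of $\phi(t)$ vanish at every $y_k$ with $k\ne j$.}

\emph{The boundary values at $y_j$ cannot vanish for all $t\in[0,\tau]$.}
Indeed, suppose that $s_j(\phi(t))=0$ on $[0,\tau]$. By \eqref{delta},
$\phi$ then solves the free wave equation in the whole ball
$\{|x|<\eps/2\}$. So does $|x|^2+mt^2$, which has the same Cauchy data
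there. Lemma~\ref{cone}, applied to their difference with
$F=\{|x|\ge\eps/2\}$, gives
\[
\phi(\tau,x)=|x|^2+m\tau^2\qquad\text{for }|x|<\eps/2-\tau .
\]
By \eqref{bv}, $r_j(\phi(\tau))=m\tau^2\ne0$.

Since $\phi(t)\in D(H)$, we have found for each $j$ a nonzero vector of
$\cL$ of the form $(r,s)=(b_je_j,a_je_j)$, where $e_j$ is the $j$th standard
basis vector of $\C^n$. These $n$ vectors are linearly independent and
$\dim\cL=n$, so they span $\cL$. Their span is exactly the space defined by
\eqref{local}. \qed

\section{Remarks}

\subsection*{The class of solutions}
The theorem does not depend on the regularity required of solutions. The
strong solutions of \cite{KP} are solutions in our sense, and the test
solutions $\cos(t\sqrt H)f$ with $f\in D(H)$ are strong solutions in their
sense. So the theorem holds verbatim for their class.

Statement (b) also extends to the weak solutions
$\cos(t\sqrt H)f+\frac{\sin(t\sqrt H)}{\sqrt H}\,g$ with $f,g\in L^2$
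supported in $K$. To see this, approximate $f$ and $g$ in $L^2$ by smooth
functions with compact support in $K_\eps\setminus Y$, which lie in $D(H)$.
Both propagators are bounded on $L^2$, so the weak solution is supported in
$K_{|t|+\eps}$ for every $\eps>0$.

\subsection*{Metric graphs}
The proof that (a) implies (b) uses no positivity. It also applies to the
Laplacian on a finite metric graph with arbitrary self-adjoint conditions
imposed separately at each vertex. Take $Y$ to be the vertex set. A ball
that misses $Y$ is an interval inside one edge, so the proof of
Lemma~\ref{cone} applies whenever $F\supset Y$. Near each vertex $\psi$
equals either $\phi$ or $0$, so it satisfies the vertex conditions. The rest
of the argument is unchanged. This gives unit propagation speed without the
positivity assumption on the vertex conditions made in \cite{KPS}.

\begin{thebibliography}{9}

\bibitem{AGHH}
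S.~Albeverio, F.~Gesztesy, R.~H{\o}egh-Krohn and H.~Holden,
\emph{Solvable Models in Quantum Mechanics}, Springer, 1988.

\bibitem{AK}
S.~Albeverio and P.~Kurasov,
\emph{Singular Perturbations of Differential Operators},
Cambridge University Press, 2000.

\bibitem{CS}
T.~Coulhon and A.~Sikora,
\emph{Gaussian heat kernel upper bounds via the Phragm\'en--Lindel\"of
theorem}, Proc. London Math. Soc. \textbf{96} (2008); arXiv:math/0609429.

\bibitem{E}
L.~C.~Evans, \emph{Partial Differential Equations}, 2nd ed.,
American Mathematical Society, 2010.

\bibitem{KPS}
V.~Kostrykin, J.~Potthoff and R.~Schrader,
\emph{Finite propagation speed for solutions of the wave equation on metric
graphs}, J. Funct. Anal. \textbf{263} (2012); arXiv:1106.0817.

\bibitem{KP}
P.~Kurasov and A.~Posilicano,
\emph{Finite speed of propagation and local boundary conditions for wave
equations with point interactions},
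Proc. Amer. Math. Soc. \textbf{133} (2005); arXiv:math-ph/0602024.

\bibitem{MM}
A.~McIntosh and A.~J.~Morris,
\emph{Finite propagation speed for first order systems and Huygens'
principle for hyperbolic equations},
Proc. Amer. Math. Soc. \textbf{141} (2013); arXiv:1201.1818.

\bibitem{RS}
M.~Reed and B.~Simon,
\emph{Methods of Modern Mathematical Physics II: Fourier Analysis,
Self-Adjointness}, Academic Press, 1975.

\end{thebibliography}

\end{document}
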